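\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\diag}{diag}

\title{Forced decompositions and the number of graphs determined by their Laplacian spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that at least $2^{cn^2}$ graphs on $n$ vertices are determined by their Laplacian spectra, and likewise for the signless Laplacian, where $c>0$ is a constant. The previous bounds were exponential in $n$, and Koval and Kwan posed the problem of exceeding them. When connected graphs are counted by edges, our bound has the asymptotically correct exponent.

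Part of the proof resembles the way in which an Erd\H{o}s--Gallai equality forces a decomposition of every realization of a degree sequence. Nearly tight eigenvalue inequalities cut every realization of a suitable spectrum into known pieces and a core, and an arithmetic argument identifies the core.
\end{abstract}

\section{Introduction}\label{sec: intro}

A graph is \emph{determined by its Laplacian spectrum}, or \emph{DLS}, if every graph with the same Laplacian eigenvalues is isomorphic to it. Using the signless Laplacian instead gives the \emph{DQS} graphs. Paths and complete graphs have both properties. These classes are spectral counterparts of the unigraphs, which are determined by their degree sequences. Van Dam and Haemers~\cite{vDH03} surveyed them, along with the corresponding class for the adjacency matrix, and suggested that almost all graphs might be determined by their spectra. Xiang~\cite{Xiang26} recently proved such a statement when the adjacency spectra of both a graph and its complement are given. For the two Laplacians, the known families are very small compared with the $2^{(1/2+o(1))n^2}$ graphs on $n$ vertices.

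\begin{thm}\label{thm: known}\mbox{}
\begin{enumerate}
\item[\textup{(a)}] \textup{(Hammer and Kelmans~\cite{HK96})} The $2^{n-1}$ threshold graphs on $n$ vertices are DLS.
\item[\textup{(b)}] \textup{(Koval and Kwan~\cite{KK24})} For some $c>0$ and all large $n$, at least $e^{cn}$ graphs on $n$ vertices are DQS.
\end{enumerate}
\end{thm}

The main result of~\cite{KK24} is an exponential bound for the adjacency spectrum. In Section~1.1 of that paper, Koval and Kwan pose as a separate problem the task of finding a better-than-exponential bound for the Laplacian or the signless Laplacian, and they note that it is not evidently easier or harder than the adjacency problem. We know of no later bound that is more than exponential for either matrix.

In this paper we solve the problem for both matrices. We show in Theorem~\ref{thm: count} that at least $2^{cn^2}$ graphs on $n$ vertices are both DLS and DQS, which is best possible apart from the value of $c$. We also show that $m^{(1-o(1))m}$ connected graphs with $m$ edges are both DLS and DQS. There are only $m^{(1+o(1))m}$ connected graphs with $m$ edges, so here the constant in the exponent is correct as well. Both counts follow from Theorem~\ref{thm: embed}, by which any graph on $N$ vertices becomes DLS and DQS after the addition of $O(N)$ vertices and $O(N\log N)$ edges incident with them.

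Part of our argument has a parallel in Barrus's work on hereditary unigraphs~\cite{Barrus13}. The $k$th Erd\H{o}s--Gallai inequality
\[\sum_{i\le k} d_i\le k(k-1)+\sum_{i>k}\min\{k,d_i\}\]
compares two estimates for the size of an edge cut. Its slack depends only on the degree sequence, so equality forces the same cut in every realization. Barrus showed that the equalities locate the components of Tyshkevich's canonical decomposition~\cite{Tyshkevich00}, after which uniqueness can be decided one component at a time (see \cite[Lemma~5.4 and Theorem~5.6]{Barrus13}).

Spectra, like degree sequences, can force cuts. In a connected graph with an edge, the first Erd\H{o}s--Gallai inequality is tight exactly when there is a dominating vertex. This is also the case of equality in the bound $\lambda\ge d_1+1$ for the largest Laplacian eigenvalue, due to Grone and Merris~\cite{GM94}. Repeatedly removing dominating and isolated vertices leads to the threshold graphs of Theorem~\ref{thm: known}(a). To get further, we express the slack $\lambda-d_1-1$ in terms of an edge cut and work with cuts of size one. Such a cut can be followed along a path, and this forces long pendant trees in every realization of the spectrum. The part that remains need not have any simple structure. It is identified by the way the pendant trees are attached to it.

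Section~\ref{sec: slack} contains the formula for the slack, and Section~\ref{sec: brooms} derives from it a decomposition shared by all realizations of certain spectra. Section~\ref{sec: observing} gives an arithmetic condition under which the core of this decomposition is unique. In Section~\ref{sec: bounded} we enlarge an arbitrary graph to a core meeting the condition, and in Section~\ref{sec: count} we count the graphs obtained.

Graphs are finite and simple and are counted up to isomorphism. We write $d(v)$, $N(v)$, and $N[v]$ for the degree, neighborhood, and closed neighborhood of a vertex, and $A(X)$ for the adjacency matrix of a graph $X$. For $\sigma\in\{-1,1\}$ let
\[M(X)=M_\sigma(X)=\diag(d(v))_{v\in V(X)}+\sigma A(X).\]
This is the Laplacian if $\sigma=-1$ and the signless Laplacian if $\sigma=1$. The sign is fixed in Sections~\ref{sec: slack}--\ref{sec: observing}, where ``cospectral'' refers to $M_\sigma$. The principal submatrix of $M$ on a set $W$ is $M[W]$. The indicator vector of $W$ is $\one_W$, and $\one_v=\one_{\{v\}}$. Norms are Euclidean and operator norms, a scalar stands for that multiple of the identity where appropriate, and $\log$ is the natural logarithm. We use Cauchy interlacing, Schur complements, and the inequalities of Weyl and Hoeffding without further reference.

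\section{Slack at a vertex of large degree}\label{sec: slack}

In this section we show how one eigenvalue can reveal the number of edges leaving a closed neighborhood. Let $h$ be a vertex of degree $d$ in a graph $X$, and put
\[T=M(X)[V(X)\setminus\{h\}],\qquad b=\one_{N(h)},\qquad f=M(X-h)\,b.\]
Define
\[\beta(h)=b\tr f=\sum_{uv\in E(X-h)}(b_u+\sigma b_v)^2.\]
If $\sigma=-1$, then $\beta(h)$ is the number of edges leaving $N[h]$. If $\sigma=1$, it is this number plus four times the number of edges inside $N(h)$. We measure slack by
\[S(\lambda,d)=\lambda(\lambda-1)(\lambda-d-1).\]

\begin{lem}\label{lem: identity}
If $\lambda$ is an eigenvalue of $M(X)$ but not of $T$, then
\[S(\lambda,d)=\beta(h)+f\tr(\lambda-T)^{-1}f.\]
\end{lem}
\begin{proof}
Let $W=(\lambda-T)^{-1}$. The Schur complement of $\lambda-T$ in $\lambda-M(X)$ vanishes, so $b\tr Wb=\lambda-d$. Since $T=M(X-h)+\diag(b)$, we have $Tb=f+b$, and hence $(\lambda-1)Wb=b+Wf$. Taking inner products with $b$ and with $f$ gives
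\[(\lambda-1)(\lambda-d)=d+b\tr Wf,\qquad (\lambda-1)\,b\tr Wf=\beta(h)+f\tr Wf.\]
Eliminating $b\tr Wf$ gives the result.
\end{proof}

The following conditions make the last term in the identity small.

\begin{defn}
A vertex $h$ \emph{carries} an eigenvalue $\lambda\ge10^4$ of $M(X)$ if
\begin{enumerate}
\item[\textup{(i)}] $\|A(X)\|\le\lambda/1000$ and $|d(h)-\lambda|\le\lambda/1000$;
\item[\textup{(ii)}] every other vertex either has degree at most $\lambda/1000$, or has degree at least $2\lambda$ and is at distance at least $3$ from $h$.
\end{enumerate}
\end{defn}

Each eigenvalue of a principal submatrix of $M(X)$ is within $\|A(X)\|$ of one of its diagonal entries. We record the consequence.

\begin{obs}\label{obs: resolvent}
If $h$ carries $\lambda$ and $h\notin W$, then $\lambda-M(X)[W]$ has an inverse of norm at most $2/\lambda$.
\end{obs}

\begin{lem}\label{lem: slack}
Suppose that a vertex $h$ of degree $d$ carries $\lambda$.
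\begin{enumerate}
\item[\textup{(a)}] We have $d=\lfloor\lambda\rfloor-1$ and $|S(\lambda,d)-\beta(h)|\le\beta(h)/250$.
\item[\textup{(b)}] If $\beta(h)=1$ and $uu'$ is the edge leaving $N[h]$, then
\[S(\lambda,d)=1+\frac2\lambda+(1+\vartheta)\,\frac{d(u)+d(u')+2}{\lambda^2}\]
for some $\vartheta$ with $|\vartheta|\le1/100$.
\end{enumerate}
\end{lem}
\begin{proof}
(a): We have $f_v=\sum_u(b_v+\sigma b_u)$, where $u$ ranges over the neighbors of $v$ in $X-h$. Thus $f$ is supported within distance $2$ of $h$, on vertices of degree at most $\lambda/1000$. The Cauchy--Schwarz inequality gives $\|f\|^2\le2\beta(h)\lambda/1000$. The estimate for $S(\lambda,d)$ now follows from Lemma~\ref{lem: identity} and Observation~\ref{obs: resolvent}. Moreover,
\[0\le\beta(h)\le2\sum_{v\in N(h)}d(v)\le\lambda^2/400,\]
so $0\le\lambda-d-1<1$.

(b): Take $u\in N(h)$, so that $f=\one_u+\sigma\one_{u'}$. Let $a=f\tr Tf=d(u)+d(u')+2$; then $a\le\lambda/400$. A common neighbor of $u$ and $u'$ would give a second edge leaving $N[h]$. Hence
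\[\|Tf\|^2=(d(u)+1)^2+(d(u')+1)^2+(d(u)-2)+(d(u')-1)\le a^2.\]
Now
\[f\tr(\lambda-T)^{-1}f=\frac2\lambda+\frac{a+(Tf)\tr(\lambda-T)^{-1}Tf}{\lambda^2},\]
and the second term in the last numerator has absolute value at most $2a^2/\lambda\le a/100$.
\end{proof}

\section{Brooms and forced decompositions}\label{sec: brooms}

We now describe spectra whose realizations all decompose in the same way. To \emph{attach a $(D,\ell)$-broom} at a vertex $v$ is to add a new vertex $h$, called the \emph{hub}, together with $D-1$ leaves adjacent to $h$ and a path from $h$ to $v$ with $\ell$ new interior vertices.

\begin{defn}\label{defn: extension}
Let $U$ be a connected graph on $k$ vertices, with distinct \emph{roots} $v_1,\dots,v_r$ of degree at least $2$, where $k\ge2r^2\,10^{5r}$. Put
\[D_i=10^{5i}k,\qquad J=k+D_1+\dots+D_r.\]
Let $\ell_i=2^iJ-1$ for $i<r$, and let $\ell_r$ be any integer with $\ell_r\ge2^rJ-1$. The graph formed by attaching a $(D_i,\ell_i)$-broom at $v_i$ for each $i$ is a \emph{broom extension} of $U$, and $U$ is its \emph{core}.
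\end{defn}

\begin{thm}\label{thm: decomposition}
Let $G$ be a broom extension of $U$, and let $G'$ be cospectral with $G$. There is a graph $U'$ on $k$ vertices, with vertices $v'_1,\dots,v'_r$ that need not be distinct, such that $G'$ is obtained by attaching a $(D_i,\ell_i)$-broom at each $v'_i$ and then, if $\sigma=-1$, possibly adding edges between leaves of the same broom.
\end{thm}
\begin{proof}
Let $\lambda_1\le\dots\le\lambda_r$ be the $r$ largest eigenvalues of $M(G)$. Let $h_1,\dots,h_r$ be $r$ vertices of largest degree in $G'$, in increasing order of degree. We divide the argument into four facts.

\medskip
\textsc{Fact 1:} We have $\|A(G')\|\le4k$. Both $D_i$ and $d(h_i)$ are within $4k$ of $\lambda_i$, and all other vertices of $G'$ have degree at most $3k$.

\emph{Proof.} Deleting the rows and columns of the hubs from $M(G)$ leaves a matrix of norm at most $2k$, so the $(r+1)$st largest eigenvalue is at most $2k$. Let $d^*$ be the $(r+1)$st largest degree in $G'$. The principal submatrix of $M(G')$ on $r+1$ vertices of largest degree has all its eigenvalues at least $d^*-r$. By interlacing, $d^*\le2k+r\le3k$.

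Every degree in $G'$ is at most $\lambda_r\le2D_r$, and the edges meeting $\{h_1,\dots,h_r\}$ can be partitioned into $r$ stars. Thus $\|A(G')\|\le3k+r\sqrt{2D_r}\le4k$. Weyl's inequality gives $|d(h_i)-\lambda_i|\le4k$. The same argument applies to $G$ and gives $|D_i-\lambda_i|\le4k$.

\medskip
\textsc{Fact 2:} The vertices $h_1,\dots,h_r$ are pairwise nonadjacent. For each $i$ we have $d(h_i)=D_i$ and $\beta(h_i)=1$, and both ends of the edge leaving $N[h_i]$ have degree $2$.

\emph{Proof.} We use downward induction, assuming the assertions for $h_{i+1},\dots,h_r$. Write $\lambda=\lambda_i$. In $G$ the $i$th hub carries $\lambda$, so Lemma~\ref{lem: slack} gives $D_i=\lfloor\lambda\rfloor-1$ and
\begin{equation}\label{eq: true slack}
S(\lambda,D_i)=1+\frac2\lambda+\frac{6(1+\vartheta)}{\lambda^2},\qquad|\vartheta|\le\frac1{100}.
\end{equation}
For $j>i$, let $Y_j$ consist of the neighbors of $h_j$ other than the end of the edge leaving $N[h_j]$. All neighbors of vertices in $Y_j$ lie in $Y_j\cup\{h_j\}$.

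Suppose that $h_i$ is adjacent to some $h_j$ with $j>i$. Then $h_i\in Y_j$. It follows that $Y_j$ contains edges, so $\sigma=-1$. Let $X=G'[Y_j]$, and let $\lambda'$ be the largest eigenvalue of $M(X)$. Since $X$ contains none of $h_{i+1},\dots,h_r$, the number $\lambda'$ is within $4k$ of the degree of $h_i$ in $X$, and $h_i$ carries $\lambda'$ in $X$. An eigenvector for $\lambda'$ has coordinate sum zero, so its extension by zeros is an eigenvector of $M(G')$ with eigenvalue $\lambda'+1$. This eigenvalue is within $8k$ of $\lambda$ and therefore equals $\lambda$. By Lemma~\ref{lem: slack}(a), $h_i$ has degree $D_i-1$ in $X$. However, \eqref{eq: true slack} shows that
\[S(\lambda',D_i-1)=\Bigl(1-\frac2\lambda\Bigr)S(\lambda,D_i)\]
is within $3/\lambda^2$ of $1$. Lemma~\ref{lem: slack}(a) forces $\beta(h_i)=1$ in $X$, and then Lemma~\ref{lem: slack}(b) gives $S(\lambda',D_i-1)>1+2/\lambda'$, a contradiction.

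Hence $h_i$ is adjacent to no $h_j$ with $j>i$. The only vertex at distance $2$ from such an $h_j$ has degree $2$, so $h_i$ carries $\lambda$ in $G'$. Comparing Lemma~\ref{lem: slack} with~\eqref{eq: true slack}, we obtain in turn $d(h_i)=D_i$, $\beta(h_i)=1$, and $d(u)+d(u')=4$, where $uu'$ is the edge leaving $N[h_i]$ and $u\in N(h_i)$.

If $\sigma=1$, then $N(h_i)$ is independent, so $d(u)=2$. If $\sigma=-1$, then $G'$ is connected, because $0$ is a simple eigenvalue. As $G'$ has more than $D_i+2$ vertices, we have $d(u')\ge2$, and clearly $d(u)\ge2$. In both cases $d(u)=d(u')=2$.

\medskip
\textsc{Fact 3:} The edge leaving $N[h_i]$ is the second edge of a path from $h_i$ that has $\ell_i$ interior vertices, all of degree $2$, and ends at a vertex $v'_i$ with $3\le d(v'_i)\le k$.

\emph{Proof.} Again write $\lambda=\lambda_i$, and define $Y_i$ as above. Suppose that we have followed the path as far as $u_0,u_1,\dots,u_j$, where $u_0=h_i$, $2\le j\le\ell_i+1$, and $u_1,\dots,u_{j-1}$ have degree $2$. Use the same names for the corresponding vertices of $G$. It suffices to show that $u_j$ has the same degree in the two graphs.

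In either graph let $y$ be an eigenvector for $\lambda$. By Observation~\ref{obs: resolvent} we may scale it so that $y(u_0)=1$. Since $M[Y_i]$ fixes the all-ones vector, $y$ equals $\sigma/(\lambda-1)$ on $Y_i$. The eigenvalue equations at $u_0,\dots,u_{j-1}$ then determine $y(u_1),\dots,y(u_j)$, so these numbers are the same in both graphs.

Let $W$ be the set of vertices outside $Y_i\cup\{u_0,\dots,u_j\}$, and let $c$ be the indicator vector of $N(u_j)\cap W$. Solving for $y$ on $W$ turns the equation at $u_j$ into
\[\bigl(\lambda-d(u_j)-\gamma\bigr)y(u_j)=\sigma y(u_{j-1}),\qquad\text{where }\gamma=c\tr(\lambda-M[W])^{-1}c.\]
If $y(u_j)=0$, then $y(u_{j-1})=0$, and working backward gives $y(u_0)=0$. Thus $y(u_j)\ne0$, and $d(u_j)+\gamma$ has the same value in $G$ and $G'$. In both graphs $|\gamma|\le2d(u_j)/\lambda$. Since $d(u_j)\le k$ in $G$, it follows that $d(u_j)\le2k$ in $G'$. Hence $|\gamma|<1/100$ in both graphs, and the two degrees agree.

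\medskip
\textsc{Fact 4:} Let $B_i$ consist of $Y_i$, $h_i$, and the interior vertices of the path in Fact 3. For $j\ne i$, the set $B_i$ is disjoint from $B_j\cup\{v'_j\}$.

\emph{Proof.} Exactly one edge leaves $B_i$, and its other end is $v'_i$. By Facts 2 and 3, $h_j\notin B_i$. Each vertex of $B_j\cup\{v'_j\}$ is reached from $h_j$ by a path whose interior vertices have degree $2$. If such a path ended in $B_i$, then $v'_i$ would be $h_j$ or one of its interior vertices. This is impossible, since $3\le d(v'_i)\le k$.

\medskip
We may therefore take $U'=G'-(B_1\cup\dots\cup B_r)$. It has $k$ vertices, because $G$ and $G'$ have the same order.
\end{proof}

Once the long paths are known to be present, the spectrum gives more information about the core than its eigenvalues. The principle is that of the half-inverse theorem of Hochstadt and Lieberman~\cite{HL78}; see~\cite{GS97} for Jacobi matrices. Here paths of very different lengths let us treat several roots at once.

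\begin{lem}\label{lem: moments}
In Theorem~\ref{thm: decomposition}, for all $i,j$ and all $a\ge0$,
\[\one_{v_i}\tr M(U)^a\one_{v_j}=\one_{v'_i}\tr M(U')^a\one_{v'_j}.\]
\end{lem}
\begin{proof}
Define rational functions of $x$ by
\[g_{i,0}=\Bigl(x-D_i-\frac{D_i-1}{x-1}\Bigr)^{-1},\qquad g_{i,j}=(x-2-g_{i,j-1})^{-1}.\]
Let
\[\Phi'(x,\tau_1,\dots,\tau_r)=\det\Bigl(x-M(U')-\sum_i\tau_i\one_{v'_i}\one_{v'_i}\tr\Bigr)\prod_i\det\bigl(x-M(G')[Y_i]\bigr),\]
and define $\Phi$ from $G$ in the same way. These polynomials have degree at most $J$ in $x$ and at most $1$ in each $\tau_i$. In each broom, eliminate first $Y_i$, then the hub, and then the path by Schur complements. This gives
\[\det(x-M(G'))=\Phi'(x,1+g_{1,\ell_1},\dots,1+g_{r,\ell_r})\prod_{i=1}^r\prod_{j=0}^{\ell_i}g_{i,j}^{-1},\]
and likewise for $G$. Hence $\Delta=\Phi-\Phi'$ vanishes when $\tau_i=1+g_{i,\ell_i}$ for all $i$.

Substitute $x=\xi^{-1}+2+\xi$ and expand in Laurent series in $\xi$. The \emph{order} of a nonzero series is its least exponent. Each $g_{i,j}$ has order $1$, and
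\[g_{i,0}-\xi=(D_i-2)\xi^2+O(\xi^3),\qquad g_{i,j}-\xi=\xi g_{i,j}\,(g_{i,j-1}-\xi).\]
Thus $\eta_i=g_{i,\ell_i}-\xi$ has order $2\ell_i+2$. Expanding $\Delta$ about $\tau_1=\dots=\tau_r=1+\xi$, we find that
\[\sum_{I\subseteq\{1,\dots,r\}}\Delta_I(\xi)\prod_{i\in I}\eta_i=0,\]
where the coefficients $\Delta_I$ are Laurent polynomials with exponents in $[-J,J+r]$. The orders of the products belonging to distinct sets $I$ differ by at least $4J>2J+r$. The nonzero terms of the sum therefore have distinct orders, so there are no such terms. We conclude that $\Phi=\Phi'$.

Let $\Gamma(x)$ be the $r\times r$ matrix with entries $\one_{v_i}\tr(x-M(U))^{-1}\one_{v_j}$, and define $\Gamma'(x)$ similarly. We have $\Phi(x,\tau)/\Phi(x,0)=\det(1-\diag(\tau)\Gamma(x))$, and the same holds for $\Phi'$ and $\Gamma'$. The coefficients of $\tau_i$ and $\tau_i\tau_j$ show that $\Gamma'_{ii}=\Gamma_{ii}$ and $\Gamma'_{ij}=\pm\Gamma_{ij}$. If $\sigma=1$, both matrices are entrywise nonnegative for large $x$. If $\sigma=-1$, both are entrywise nonpositive for $x<0$. Hence $\Gamma'=\Gamma$, and expansion in powers of $1/x$ completes the proof.
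\end{proof}

\section{Observing sets}\label{sec: observing}

In this section we give a condition under which the numbers in Lemma~\ref{lem: moments} determine the core. It asks for controllability, as studied for graphs by Godsil~\cite{Godsil12}, in every characteristic at once. The use of walk vectors to construct an orthogonal matrix, and of arithmetic to make that matrix integral, goes back to Wang and Xu~\cite{WX06}.

Let $p$ be a prime or $0$, and write $\FF_0=\mathbb{Q}$. A \emph{place} of characteristic $p$ is a pair $P=(p,\pi)$, where $\pi\in\FF_p[x]$ is monic and irreducible. It has an associated field $F_P=\FF_p[x]/(\pi)$, in which we denote the class of $x$ by $\theta$. For a symmetric integer matrix $M$ indexed by $V$, let
\[E_P(M)=\{y\in F_P^V:My=\theta y\}.\]

\begin{defn}
A set $\B$ of integer vectors \emph{clears} $P$ for $M$ if no nonzero $y\in E_P(M)$ satisfies $b\tr y=0$ for all $b\in\B$. A set $R\subseteq V$ \emph{observes} $M$ if $\{\one_v:v\in R\}$ clears every place.
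\end{defn}

If $y$ vanishes on $R$, then $My$ does not involve the entries of $M[R]$. This gives the following.

\begin{obs}\label{obs: inside R}
Whether $R$ observes $M$ does not depend on the entries of $M[R]$.
\end{obs}

\begin{lem}\label{lem: span}
If $\B$ clears all places of characteristic $p$, then the vectors $M^ab$ with $b\in\B$ and $0\le a<|V|$ span $\FF_p^V$. If $\B$ clears all places, then these vectors generate the group $\ZZ^V$.
\end{lem}
\begin{proof}
The span over $\FF_p$ is invariant under $M$, and so is its orthogonal complement, since $M$ is symmetric. If that complement were nonzero, it would contain an eigenvector after scalars are extended to some $F_P$, and $P$ would not be cleared. The second statement follows because every proper subgroup of $\ZZ^V$ lies in a subgroup of prime index.
\end{proof}

\begin{thm}\label{thm: determined}
If the roots of $U$ observe $M(U)$, then every broom extension $G$ of $U$ is determined by the spectrum of $M(G)$.
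\end{thm}
\begin{proof}
Let $G'$ be cospectral with $G$, and take $U'$ from Theorem~\ref{thm: decomposition}. By Lemma~\ref{lem: moments}, the families $M(U)^a\one_{v_i}$ and $M(U')^a\one_{v'_i}$ have the same inner products. The first generates $\ZZ^{V(U)}$, by Lemma~\ref{lem: span}. Mapping each of its members to the corresponding member of the second therefore defines a linear isometry $O:\ZZ^{V(U)}\to\ZZ^{V(U')}$ with
\[OM(U)=M(U')O,\qquad O\one_{v_i}=\one_{v'_i}.\]
The columns of $O$ are orthonormal integer vectors, and $O$ is square, so it is a signed permutation matrix. The underlying permutation preserves the absolute values of matrix entries. It is thus an isomorphism from $U$ to $U'$ that takes $v_i$ to $v'_i$.

Finally, $G$ and $G'$ have equally many edges, since $M(G)$ and $M(G')$ have the same trace. Hence no edges were added between leaves, and $G'\cong G$.
\end{proof}

\section{Observing sets of bounded size}\label{sec: bounded}

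The order of a broom extension grows quickly with the number of roots, so we want this number to be an absolute constant. A set of $r$ vertices can observe $M$ only if every $E_P(M)$ has dimension at most $r$. We therefore add vertices to reduce these dimensions before adding the roots. Reducing a kernel by adjoining random rows and columns is a technique of Costello, Tao, and Vu~\cite{CTV06}. Using the size of a nonzero determinant to limit the primes that need attention is also familiar from random integer matrices; see Nguyen and Wood~\cite{NW22}.

Throughout the section $N$ is sufficiently large. A matrix is \emph{admissible} if it is a symmetric integer matrix of order at most $6N$ and norm at most $12N$. This includes every principal submatrix of $M_\sigma(X)$ when $X$ has at most $6N$ vertices.

\begin{defn}
A matrix $M$ is \emph{$t$-bounded} if $\dim E_P(M)\le t$ at every place and $\dim E_P(M)\le t/2$ at every place of characteristic $0$. Given such $M$ and $t$, a place is \emph{critical} if $\dim E_P(M)>t/2$, or if it has characteristic $0$ and $\dim E_P(M)>t/4$.
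\end{defn}

\begin{lem}\label{lem: few places}
Let $M$ be admissible.
\begin{enumerate}
\item[\textup{(a)}] If $M$ is $t$-bounded, then at most $N^4$ places are critical.
\item[\textup{(b)}] A set of $(0,1)$-vectors that clears all places of characteristic $0$ clears all but at most $N^4$ places.
\end{enumerate}
\end{lem}
\begin{proof}
In each characteristic at most $6N$ places have $E_P(M)\ne0$. It is therefore enough to show that all primes involved divide a nonzero integer of absolute value $N^{O(N^2)}$, since such an integer has $O(N^2\log N)$ prime factors.

(a): The minimal polynomial $\mu$ of $M$ over $\mathbb{Q}$ has distinct roots in $[-12N,12N]$, so its discriminant is an integer of this kind. The characteristic polynomial divides $\mu^{\lfloor t/2\rfloor}$. Modulo a prime not dividing the discriminant, every eigenvalue consequently has algebraic multiplicity at most $t/2$.

(b): By Lemma~\ref{lem: span}, some of the vectors $M^ab$ with $a<6N$ form a basis over $\mathbb{Q}$. By Hadamard's inequality, their determinant is an integer of the required kind. In any characteristic not dividing it, an eigenvector orthogonal to every $b$ is orthogonal to a basis.
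\end{proof}

\begin{lem}\label{lem: descent}
Let $M$ be $t$-bounded, and let
\[M^+=\begin{pmatrix}M&B\\B\tr&C\end{pmatrix}\]
be a symmetric integer matrix in which $B$ has $s\le t/5$ columns. If the restriction of $B\tr$ to $E_P(M)$ has rank at least $3s/4$ at every critical place, then $M^+$ is $(t-s/2)$-bounded.
\end{lem}
\begin{proof}
Fix any place $P$, and let $\rho$ be the rank of this restriction. If $(y,z)\in E_P(M^+)$, then $Bz=(\theta-M)y$ is orthogonal to $E_P(M)$. This confines $z$ to a space of dimension $s-\rho$. If $z=0$, then $y\in E_P(M)$ and $B\tr y=0$. Hence
\[\dim E_P(M^+)\le\dim E_P(M)+s-2\rho.\]
The dimension falls by at least $s/2$ at a critical place and rises by at most $s$ elsewhere. Since $t/4+s\le(t-s/2)/2$ and $t/2+s\le t-s/2$, the result follows.
\end{proof}

A new vertex changes the degrees of its neighbors, and with them the diagonal of the old matrix. To keep this change independent of our random choices, we add vertices in groups whose neighborhoods partition a prescribed set. We say that a set \emph{observes a graph} $X$ if it observes $M_\sigma(X)$ for both signs.

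\begin{lem}\label{lem: log roots}
Every graph $H$ on $N$ vertices is an induced subgraph of a graph $H_1$ that has at most $5N+O(\log N)$ vertices and $|E(H)|+O(N\log N)$ edges, and that is observed by a set of $\Theta(\log N)$ vertices.
\end{lem}
\begin{proof}
Let $t_0=\lceil2000\log N\rceil$. Start with $X=H$ and $t=2N$, so that both matrices $M_\sigma(X)$ are $t$-bounded. As long as $t\ge t_0$, put $s=4\lfloor t/400\rfloor$ and color the vertices of $X$ independently and uniformly with $s$ colors. For each color add a new vertex adjacent to the vertices of that color. Every old degree rises by one. The new matrix thus has the form in Lemma~\ref{lem: descent}, with $M=M_\sigma(X)+1$, and this $M$ is $t$-bounded.

Fix a sign and a critical place of $M$. Since $t/4\ge25s$, there are $y_1,\dots,y_{25s}\in E_P(M)$ and vertices $u_1,\dots,u_{25s}$ such that $y_a(u_a)=1$ and $y_a(u_b)=0$ for $a\ne b$. Condition on the colors of all other vertices. Then $\sigma B\tr y_a$ is a fixed vector plus the coordinate vector of the color of $u_a$. These random vectors are independent, and the $s$ possible values of each are affinely independent. A subspace of dimension less than $3s/4$ contains at most $3s/4$ of the values. Hence, until the rank reaches $3s/4$, each vector increases it with probability at least $1/4$.

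By Hoeffding's inequality, the rank stays below $3s/4$ with probability at most $e^{-s}\le N^{-10}$. By Lemma~\ref{lem: few places}(a), some coloring succeeds at all critical places for both signs. We use that coloring and replace $t$ by $t-s/2$.

Each round reduces $t$ by at least $t/400$, so there are $O(\log N)$ rounds. The number of new vertices is twice the total decrease in $t$, which makes at most $4N$. Each round adds at most $5N$ edges. We finish with a graph $X$ for which all spaces $E_P(M_\sigma(X))$ have dimension at most $t_0$.

Now let a \emph{batch} consist of the indicator vectors of $10t_0$ independent uniformly random subsets of $V(X)$. One such vector is orthogonal to a given nonzero vector with probability at most $1/2$. Impose the orthogonality conditions one at a time on $E_P(M_\sigma(X))$. Each lowers a positive dimension with probability at least $1/2$, so the batch fails to clear $P$ with probability at most $e^{-t_0}$. We can therefore choose a batch that clears all places of characteristic $0$ for both signs. By Lemma~\ref{lem: few places}(b), we can choose a second batch that clears all remaining places.

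For each of the $20t_0$ chosen subsets $W$, add one vertex with neighborhood $W$ and one with neighborhood $V(X)\setminus W$. Call the resulting graph $H_1$, and let $R$ be the set of these $40t_0$ vertices. An eigenvector of $M_\sigma(H_1)$ that vanishes on $R$ restricts to an eigenvector of $M_\sigma(X)+20t_0$. The equations at $R$ make the restriction orthogonal to both batches, so it is zero. Thus $R$ observes $H_1$.
\end{proof}

To go from $\Theta(\log N)$ roots to a bounded number, we need failure probabilities that decrease with the size of $F_P$. They come from the following form of an inequality of Hal\'asz~\cite{Halasz77}, whose short proof we include.

\begin{lem}\label{lem: halasz}
Suppose that a finite family $(\varphi_v)_{v\in Y}$ of vectors over $\FF_p$ contains $\kappa$ disjoint subfamilies, each consisting of $\rho$ linearly independent vectors. If $W$ is a uniformly random subset of $Y$, then
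\[\Pr\Bigl(\sum_{v\in W}\varphi_v=0\Bigr)\le\bigl(p^{-1}+\kappa^{-1/2}\bigr)^\rho,\]
where $p^{-1}$ is read as $0$ when $p=0$.
\end{lem}
\begin{proof}
Let $\chi$ be a Haar-random character of the additive group generated by the family. The probability equals $\mathbb{E}\prod_v\frac12(1+\chi(\varphi_v))$. Take absolute values, discard the factors outside the $\kappa$ subfamilies, and apply H\"older's inequality with all exponents equal to $\kappa$. On a linearly independent subfamily the values of $\chi$ are independent, and they are uniform on the $p$th roots of unity, or on the unit circle if $p=0$. The probability is thus at most $(\mathbb{E}|\cos\pi z|^\kappa)^\rho$, where $z$ is uniform on the multiples of $1/p$ in $(-\frac12,\frac12]$, or on that whole interval. There $|\cos\pi z|\le e^{-\pi^2z^2/2}$, so
\[\mathbb{E}|\cos\pi z|^\kappa\le p^{-1}+\int_{-\infty}^\infty e^{-\kappa\pi^2z^2/2}\,dz\le p^{-1}+\kappa^{-1/2}.\qedhere\]
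\end{proof}

For a place $P$, put $\varepsilon_P=\min\{|F_P|,N\}^{-1/5}$. At most $q$ places have $|F_P|=q$. Hence every set $\mathcal{P}$ of at most $N^4$ places satisfies
\begin{equation}\label{eq: sum}
\sum_{P\in\mathcal{P}}\varepsilon_P^{30}\le\sum_{q\ge2}q^{-5}+N^{-2}<\frac1{25}.
\end{equation}

\begin{thm}\label{thm: bounded roots}
There is an absolute constant $r\ge3$ with the following property. For large $N$, every graph $H$ on $N$ vertices is an induced subgraph of a connected graph $U$ that has at most $6N$ vertices and $|E(H)|+O(N\log N)$ edges, and that is observed by a clique of $r$ vertices.
\end{thm}
\begin{proof}
Take $H_1$ from Lemma~\ref{lem: log roots}, with an observing set $R_1$ of size $w=\Theta(\log N)$. Put
\[I=w-72,\qquad\kappa=\lceil N^{1/2}\rceil,\qquad\delta=\lceil\log_2N\rceil.\]
Attach to each vertex of $R_1$ a pendant path with $(3I+28800)\kappa(2\delta+2)$ new vertices. The $w$ path vertices at a given distance from $R_1$ form a \emph{level}. Moving away from $R_1$, group the levels into \emph{windows} of $2\delta+2$ consecutive levels, and group the windows into \emph{blocks} $Y_1,\dots,Y_{3I+28800}$ of $\kappa$ consecutive windows.

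We will choose a subset $W_j$ of each block $Y_j$. Given these subsets, form a graph $U_0$ as follows.
\begin{enumerate}
\item[(i)] For $1\le i\le I$, add a set $Z_i$ of four vertices. Join three of them to $W_{3i-2}$, $W_{3i-1}$, and $W_{3i}$, respectively, and join the fourth to the rest of $Y_{3i-2}\cup Y_{3i-1}\cup Y_{3i}$. If $i>1$, add a fixed perfect matching between $Z_{i-1}$ and $Z_i$.
\item[(ii)] For each $j>3I$, add one vertex with neighborhood $W_j$ and one with neighborhood $Y_j\setminus W_j$.
\end{enumerate}
In all we have added $O(N^{1/2}\log^3N)$ vertices and edges to $H_1$.

For either sign, let $M_i$ be the principal submatrix of $M_\sigma(U_0)$ on $V(H_1)$, the paths, and $Z_1\cup\dots\cup Z_i$. Every vertex in a block receives exactly one neighbor in (i) or (ii). Hence $M_i$ depends only on $W_1,\dots,W_{3i}$. Put $Z_0=\emptyset$.

\medskip
\textsc{Fact 1:} If $y\in E_P(M_i)$ vanishes on $Z_i$ and on two consecutive levels of a block $Y_j$ with $j>3i$, then $y=0$.

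\emph{Proof.} We use the zero forcing rule~\cite{AIM08}: if $y$ vanishes at a vertex and at all but one of its neighbors, then it vanishes at the remaining neighbor. Here only vertices indexing $M_i$ are considered. The zeros spread along the paths through all blocks after $Y_{3i}$. If $i\ge1$, they continue inward through $Y_{3i}$, $Y_{3i-1}$, and $Y_{3i-2}$, because $y$ vanishes on $Z_i$. The equations at $Z_i$ then show that $y$ vanishes on $Z_{i-1}$. Repeating this, we find that $y$ vanishes on $R_1$ and everywhere outside $H_1$. Its restriction to $H_1$ then lies in $E_P(M_\sigma(H_1))$, so it is zero.

\medskip
\textsc{Fact 2:} Let $E$ be a subspace of $E_P(M_i)$ of dimension $e\ge1$ whose vectors vanish on $Z_i$. If $j>3i$ and $W_j$ is uniformly random, then $\one_{W_j}$ is orthogonal to $E$ with probability at most $\varepsilon_P^{\,e}$.

\emph{Proof.} For $v\in Y_j$, let $\varphi_v\in E^*$ be evaluation at $v$. The event in question is $\sum_{v\in W_j}\varphi_v=0$. Consider one window of $Y_j$. By Fact 1, the functionals on its two middle levels span $E^*$ over $F_P$; choose a basis $\psi_1,\dots,\psi_e$ among them. The eigenvalue equation expresses $\theta\varphi_v$ as an integer combination of the functionals at $v$ and at its neighbors on the path. Hence the $\FF_p$-span of the functionals in the window contains $\theta^a\psi_b$ for $0\le a\le\delta$ and $1\le b\le e$.

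Writing $d=[F_P:\FF_p]$, we conclude that each of the $\kappa$ windows contains $e\min\{d,\delta\}$ functionals that are independent over $\FF_p$. If $p=0$, Lemma~\ref{lem: halasz} gives the bound $N^{-e/4}$. If $p>0$, the claim follows from that lemma and the inequalities
\[p^{-1}+N^{-1/4}\le\min\{p,N\}^{-1/5},\qquad\min\{p,N\}^{\min\{d,\delta\}}\ge\min\{p^d,N\},\]
which hold for all primes $p$ once $N$ is large.

\medskip
\textsc{Fact 3:} The sets $W_1,\dots,W_{3I}$ can be chosen so that $M_I$ is $144$-bounded for both signs.

\emph{Proof.} An eigenvector of $M_0$ that vanishes on the last level also vanishes on the preceding one. By Fact 1, all spaces $E_P(M_0)$ have dimension at most $w$, so $M_0$ is $2w$-bounded.

Suppose that $i<I$ and that $M_i$ is $(2w-2i)$-bounded for both signs. Choose the next three subsets independently and uniformly. At a critical place, $E_P(M_i)$ has dimension at least $36$, so the vectors in it that vanish on $Z_i$ form a space of dimension at least $32$. Impose orthogonality to the three new indicator vectors one at a time. Before each condition the dimension is at least $30$. By Fact 2, the three conditions are independent except with probability at most $3\varepsilon_P^{30}$.

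By Lemma~\ref{lem: few places}(a) and~\eqref{eq: sum}, some choice succeeds at all critical places for both signs. The matching between $Z_i$ and $Z_{i+1}$ has no effect on vectors vanishing on $Z_i$. Thus Lemma~\ref{lem: descent} applies with $s=4$ and shows that $M_{i+1}$ is $(2w-2i-2)$-bounded. Finally, $2w-2I=144$.

\medskip
\textsc{Fact 4:} The remaining sets can be chosen so that the vectors $\one_{W_j}$ with $j>3I$, together with the vectors $\one_z$ with $z\in Z_I$, clear every place for $M_I$, for both signs.

\emph{Proof.} Divide the remaining $28800$ sets into two batches, each consisting of $144$ groups of $100$ sets. Fix $P$, and begin with the space of vectors in $E_P(M_I)$ vanishing on $Z_I$. Its dimension is at most $144$. By Fact 2, a group of independent uniformly random sets fails to lower a positive dimension with probability at most $\varepsilon_P^{100}$. A batch, together with $Z_I$, therefore fails to clear $P$ with probability at most $144\varepsilon_P^{100}\le\varepsilon_P^{30}$.

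By~\eqref{eq: sum}, we can choose the first batch to clear the places of characteristic $0$ for both signs, since at most $6N$ of them have $E_P(M_I)\neq0$ for each sign. By Lemma~\ref{lem: few places}(b) and~\eqref{eq: sum}, we can then choose the second batch to clear all other places.

\medskip
Let $R$ consist of $Z_I$ and the vertices added in (ii), so that $r=|R|=57604$. An eigenvector of $M_\sigma(U_0)$ that vanishes on $R$ restricts to an eigenvector of $M_I$. The equations at the vertices from (ii) make the restriction orthogonal to $\one_{W_j}$ for every $j>3I$. By Fact 4, $R$ observes $U_0$.

Form $U$ by making $R$ a clique. By Observation~\ref{obs: inside R}, $R$ observes $U$. The indicator vector of any component of $U$ is a Laplacian eigenvector, so every component meets $R$, and $U$ is connected. No edge has been added between vertices of $H$.
\end{proof}

\section{Graphs determined by their Laplacian spectra}\label{sec: count}

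The decomposition of Section~\ref{sec: brooms} and the cores of Section~\ref{sec: bounded} combine to give our main results.

\begin{thm}\label{thm: embed}
There is a positive integer $C$ with the following property. For every graph $H$ on $N\ge2$ vertices and every $n\ge CN$, there is a connected graph $G_n$ on $n$ vertices such that
\begin{enumerate}
\item[\textup{(a)}] $G_n$ is both DLS and DQS;
\item[\textup{(b)}] $H$ is an induced subgraph of $G_n$;
\item[\textup{(c)}] $|E(G_n)|-n$ does not depend on $n$ and is at most $|E(H)|+CN\log N$.
\end{enumerate}
\end{thm}
\begin{proof}
By adding isolated vertices to $H$ and increasing $C$, we may assume that $N$ is large. Take $U$ from Theorem~\ref{thm: bounded roots}, with the vertices of the observing clique as roots. The hypotheses of Definition~\ref{defn: extension} hold. Since $r$ is constant and $N\le k\le6N$, the smallest broom extension of $U$ has $O(N)$ vertices. Increasing $\ell_r$ gives a broom extension $G_n$ of each larger order $n$, and it has $|E(U)|+n-k$ edges. Theorem~\ref{thm: determined} applies to $G_n$ for both signs.
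\end{proof}

\begin{thm}\label{thm: count}\mbox{}
\begin{enumerate}
\item[\textup{(a)}] There is a constant $c>0$ such that, for all large $n$, at least $2^{cn^2}$ connected graphs on $n$ vertices are both DLS and DQS.
\item[\textup{(b)}] Let $g(m)$ be the number of connected graphs with $m$ edges, and let $g^*(m)$ be the number of these that are both DLS and DQS. As $m\to\infty$,
\[\log g^*(m)\sim\log g(m)\sim m\log m.\]
\end{enumerate}
\end{thm}
\begin{proof}
(a): Let $N=\lfloor n/C\rfloor$. There are at least $2^{\binom N2}/N!$ graphs $H$ on $N$ vertices, and a graph on $n$ vertices has at most $2^n$ induced subgraphs. Theorem~\ref{thm: embed} therefore supplies at least $2^{\binom N2-n}/N!$ nonisomorphic graphs.

(b): A connected graph with $m$ edges has at most $m+1$ vertices, so
\[g^*(m)\le g(m)\le\binom{\binom{m+1}2}{m}\le\Bigl(\frac{e(m+1)}2\Bigr)^m.\]
For the lower bound, let $N=\lfloor m/\log^2m\rfloor$ and $m_0=m-\lceil2CN\log N\rceil$, so that $m_0=(1-o(1))m$. The number of graphs $H$ with $N$ vertices and $m_0$ edges is at least
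\[\frac1{N!}\binom{\binom N2}{m_0}\ge N^{-N}\Bigl(\frac{N(N-1)}{2m}\Bigr)^{m_0}=m^{(1-o(1))m}.\]
For each such $H$, the graph $G_{CN}$ has at most $m$ edges. By Theorem~\ref{thm: embed}(c), some $G_n$ has exactly $m$ edges. Each graph obtained in this way has at most $2^{m+1}$ induced subgraphs, so $g^*(m)\ge m^{(1-o(1))m}$.
\end{proof}

Both parts of Theorem~\ref{thm: known} are thus improved from $2^{\Omega(n)}$ to $2^{\Theta(n^2)}$. The earlier families consist of graphs that the spectrum describes completely and explicitly; in a threshold graph, for instance, every canonical component is a single vertex. In a broom extension only the brooms are found in this way, and the core may contain any graph at all.

The constant $c$ given by our proof is extremely small, and we have not tried to improve it. Lemma~\ref{lem: moments} needs paths that are longer than the core, so the method cannot bring $c$ close to $1/2$. In particular, it does not decide whether almost all graphs are DLS or DQS.

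\end{document}
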